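\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\rb}{\bar\rho}
\newcommand{\ad}{\operatorname{ad}^0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
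\title[Congruences for spt on arbitrary progressions]{Congruences for the smallest parts function on arbitrary arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Rolen recently proved that Andrews' three congruences are the only ones of the form $\spt(\ell n+b)\equiv0\pmod\ell$ with $\ell$ prime. We treat every progression and every modulus. We show that $\spt(An+B)\equiv0\pmod{\ell^k}$ holds for all $n$ exactly when one explicit Hecke operator annihilates a part of the generating function. For odd $\ell$, that part is determined by the $\ell$-adic data of the progression, up to one square class. This gives all congruences modulo $2,3,5,7,9$ and $13$ in closed form. For odd $\ell\not\equiv1\pmod{24}$, we also reduce linear congruences with any number of terms to the same criterion. The main tool is a nonvanishing theorem modulo $\ell$ in half-integral weight, which we prove with Taylor--Wiles primes.
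\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\spt(n)$ be the number of smallest parts, summed over all partitions of $n$. Andrews \cite{A} discovered that
\begin{equation}\label{eq:andrews}
 \spt(5n+4)\equiv0\pmod5,\qquad
 \spt(7n+5)\equiv0\pmod7,\qquad
 \spt(13n+6)\equiv0\pmod{13}.
\end{equation}
Building on work of Ahlgren and Kim \cite{AK}, Rolen \cite{R1,R2} proved that there is no other congruence $\spt(\ell n+b)\equiv0\pmod\ell$ with $\ell$ prime. Wang \cite{W} has since obtained finiteness theorems for general forms of weights $1/2$ and $3/2$, including progressions of step $m\ell$ with $m$ fixed and $\ell$ large.

On progressions of larger step, many congruences are known; see \cite{ABL,FO,G1,G2,G3,Ono}. It is therefore natural to ask for all prime powers $\ell^k$ and all $0\le B<A$ such that
\begin{equation}\label{eq:cong}
 \spt(An+B)\equiv0\pmod{\ell^k}\quad\text{for every }n\ge0.
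\end{equation}
Hecke operators give a well-known sufficient condition. We prove that this condition is also necessary.

Let $\cN$ be the set of positive integers $N\equiv23\pmod{24}$, and put $s(N):=\spt((N+1)/24)$. For a prime $p\ge5$ and a function $c$ on $\cN$, extended by zero, set
\[
 (T_pc)(N):=\chi_{12}(p)c(p^2N)+\leg{-N}{p}c(N)+\chi_{12}(p)\,p\,c(N/p^2).
\]
These operators commute, and we write $\T:=\Z[T_p:p\ge5]$. For $\varepsilon\in\{0,\pm1\}$, define
\[
 W_{p,0,\varepsilon}:=1,\qquad W_{p,1,\varepsilon}:=T_p-\varepsilon,\qquad
 W_{p,e+1,\varepsilon}:=T_pW_{p,e,\varepsilon}-pW_{p,e-1,\varepsilon}\quad(e\ge1).
\]
Induction on $e$ gives
\begin{equation}\label{eq:W}
 c(p^{2e}N)=\chi_{12}(p)^e(W_{p,e,\varepsilon}c)(N)\qquad\text{if } p^2\nmid N\text{ and }\varepsilon=\leg{-N}{p}.
\end{equation}

Fix $\ell$, $A$ and $B$, and put $N_0:=24B-1$. Call a prime $p\ge5$ \emph{rigid} if $v_p(N_0)<v_p(A)$. For rigid $p$, let
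\[
 e_p:=\lfloor v_p(N_0)/2\rfloor,\qquad \varepsilon_p:=\leg{-N_0/p^{2e_p}}{p}.
\]
If $\ell$ is odd, let $R:=\ell$. If $\ell=2$, let $R$ be the product of the rigid primes with $v_p(N_0)$ odd. Write $A_R$ for the largest divisor of $A$ composed of primes dividing $R$, and define
\[
 W:=\prod_{p\text{ rigid},\ p\nmid R}W_{p,e_p,\varepsilon_p},\qquad
 \Omega_0:=\{N\in\cN: N\equiv u^2N_0\ (\mathrm{mod}\ A_R)\text{ for some $u$ prime to }R\}.
\]
Finally, write $R\square:=\{Rm^2:m\ge1\}$. Put $\Omega:=\Omega_0$ if some number $24(An+B)-1$ lies in $R\square$, and $\Omega:=\Omega_0\setminus R\square$ otherwise. The two sets can differ only when $R\equiv23\pmod{24}$.

\begin{theorem}\label{thm:main}
Let $\ell$ be any prime, $k\ge1$, and $0\le B<A$. Then \eqref{eq:cong} holds if and only if
\begin{equation}\label{eq:crit}
 (Ws)(N)\equiv0\pmod{\ell^k}\qquad\text{for every }N\in\Omega.
\end{equation}
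If $\ell$ is odd and $k=1$, then $\Omega$ may be replaced by $\Omega_0$.
\end{theorem}

For odd $\ell$, a prime $p\ne\ell$ contributes to $W$ only if $p^3\mid A$, and all congruence conditions at $p$ have disappeared from $\Omega_0$. In several cases the criterion can be evaluated completely. Let $\sigma$ be the sum-of-divisors function, with $\sigma(1/p):=0$, and put
\[
 w:=\prod_{p\text{ rigid},\ p\nmid R}\bigl(\sigma(p^{e_p})-\varepsilon_p\,\sigma(p^{e_p-1})\bigr).
\]

\begin{corollary}\label{cor:explicit}
Let $0\le B<A$.
\begin{enumerate}
\item For $\ell^k\in\{3,9\}$, \eqref{eq:cong} holds if and only if $\ell^k\mid w$.
\item For $\ell^k\in\{5,7,13\}$, \eqref{eq:cong} holds if and only if $\ell\mid w$ or $\ell\mid\gcd(A,N_0)$.
\item For $\ell^k=2$, \eqref{eq:cong} fails if and only if either $R=1$, or $R$ is a prime with $v_R(N_0)\equiv1\pmod4$ and some number $24(An+B)-1$ lies in $R\square$.
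\item Suppose that $\ell\ge5$, $k=1$, $\ell^2\nmid A$, and $p^2\nmid N_0$ for all rigid $p$. Then \eqref{eq:cong} holds if and only if it is a restriction of one of the congruences \eqref{eq:andrews}.
\end{enumerate}
\end{corollary}
\begin{proof}
Garvan \cite{G3} proved that $T_ps\equiv(1+p)s$ modulo $72$, and also modulo $\ell\in\{5,7,13\}$ if $p\neq\ell$. Hence $Ws\equiv ws$ in the first three cases, while $W=1$ in the fourth. Since $s(23)=1$, this proves (1). Parts (2) and (4) follow from \eqref{eq:andrews} and \cite[Corollary 1.2]{R2}. In (3), if $R=1$, then $w$ is odd and $\Omega=\cN$. If $R>1$, we use \cite{AGL}: the value $s(N)$ is odd exactly when $N=p^{4a+1}m^2$ for a prime $p\nmid m$.
\end{proof}

For example, $\spt(125n+24)\equiv0\pmod7$ and $\spt(343n+47)\equiv0\pmod9$ correspond to $w=7$ and $w=9$. For a general modulus, the operators $T_p$ are governed by a single number field.

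\begin{theorem}\label{thm:field}
The operators $T_p$ with $p\nmid6\ell$ act on $s$ modulo $\ell^k$ through a finite ring. There is a finite Galois extension $K/\Q$, unramified outside $6\ell$, such that the image of $T_p$ in this ring depends only on the Frobenius class of $p$ in $K$. It equals $2$ if $p$ splits completely.
\end{theorem}

Many known congruences for $\spt$ have several terms \cite{ABL,G2,G3}. The next result shows how such congruences break up.

\begin{theorem}\label{thm:several}
Let $\ell$ be odd, let $A_i,B_i\ge1$ and $\mu_i$ be finitely many integers, and put $L_i(n):=24(A_in+B_i)-1$. Suppose that
\[
 \sum_i\mu_i\spt(A_in+B_i)\equiv0\pmod{\ell^k}\qquad\text{for every }n\ge0.
\]
Then the same holds for the sum over those $i$ for which $L_i/L_1$ is a constant in $\Q^{\times2}\cup\ell\,\Q^{\times2}$.
\end{theorem}

Ratios in $\ell\,\Q^{\times2}$ occur only if $\ell\equiv1\pmod{24}$. For all other odd $\ell$, each piece has the shape $\sum\mu_is(m_i^2N)$, with $N$ in a progression. This progression is a union of subprogressions on which the primes dividing the $m_i$ are rigid. On each of them, \eqref{eq:W} turns the sum into a single function $c\in\T s$, and we prove the equivalence in Theorem~\ref{thm:main} for every such $c$. We do not classify the mixed relations that may exist when $\ell\equiv1\pmod{24}$.

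The necessity of \eqref{eq:crit} rests on a general theorem. Call $g=\sum a(n)q^n$ \emph{admissible of level $M$} if it is a cusp form of weight $\lambda+1/2\ge3/2$ on $\Gamma_0(M)$, where $4\ell\mid M$, with real character $\nu$ and coefficients in $\Z_{(\ell)}$. A \emph{class} at an odd prime $p$ is one of the four sets $p^\delta u\Z_p^{\times2}$ with $u\in\Z_p^\times$ and $\delta\in\{0,1\}$. When $\ell=2$, we allow only $\delta=0$. An integer $n\geq 1$ is \emph{$M$-generic} if $v_p(n)$ is odd for some prime $p\nmid M$.

\begin{theorem}\label{thm:nonvanishing}
Let $g$ be admissible of level $M$. For each $p$ in a finite set of primes not dividing $M$, let $C_p$ be a class at $p$. If $a(n)\equiv0\pmod{\ell^k}$ for all $n\in\bigcap C_p$, then $a(n)\equiv0\pmod{\ell^k}$ for all $M$-generic $n$.
\end{theorem}

Unary theta series show that genericity is needed. The closest earlier results are due to Bruinier \cite{Br} and Ono and Skinner \cite{OS}, who exclude finitely many $\ell$, depending on the form and the local conditions. Ahlgren, Beckwith and Raum \cite{ABR} showed that the corresponding congruences for the partition function are scarce, and Raum \cite{Raum} studied the relation between such congruences and Hecke operators.

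We first replace parts of the generating function by cusp forms, and spread a congruence over square classes. To prove Theorem~\ref{thm:nonvanishing}, we multiply $g$ by theta series. If $g$ misses a class at $p$, the products are killed modulo $\ell$ by the Hecke operator at $p$. Varying the character of the theta series gives a large family of Galois representations in which Frobenius at $p$ has trace zero. The dimension count of Taylor and Wiles \cite{TW}, in the form given by Kisin \cite{K1}, shows that the family has one parameter too many.

\section*{Notation}
We write $q:=e^{2\pi i\tau}$, $y:=\operatorname{Im}\tau$, $\Theta:=q\frac{d}{dq}$, $\chi_D:=\leg{D}{\cdot}$ and $\theta:=\sum_{r\in\Z}q^{r^2}$. The symbols $\eta$, $E_k$, $U_m$ and $V_m$ have their usual meaning, and $\otimes$ denotes twisting. The Hecke operators are $T(p)$ in integral weight and $T(p^2)$ in half-integral weight. Thus
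\begin{equation}\label{eq:hecke}
 g|T(p^2)=g|U_{p^2}+\nu(p)\leg{-1}{p}^{\lambda}p^{\lambda-1}\,g\otimes\leg{\cdot}{p}+p^{2\lambda-1}g|V_{p^2}.
\end{equation}
We put $\kappa:=\lambda+1$ and fix an isomorphism $\mathbb C\cong\overline\Q_\ell$. We freely use the Galois representations attached to eigenforms of weight at least $2$, and their local descriptions \cite{C1,Saito}.

\section*{Use of generative AI}
This paper was written by an AI system. Its proofs have not been formally verified. They use no machine computation beyond what is contained in the cited works.

\section{Cusp forms and propagation to square classes}\label{sec:cusp}

We need two standard facts. First, for an odd prime $p$, we may \emph{sieve} an admissible form by keeping only the indices in a set $x\Z_p^{\times2}$ or $p^a\Z_p$. This is done with $U_p$, $V_p$ and quadratic twists \cite{Sh}. The result is admissible, and the level is multiplied by a power of $p$.

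Second, we use the $q$-expansion principle \cite[VII, Corollaire 3.12]{DR} in the following form. Let $F$ be a modular form of integral weight on $\Gamma(L)$ with coefficients in $\Z_{(\ell)}[\zeta_L]$. If the lower-left entry of $\gamma\in\SL_2(\Z)$ is divisible by the $\ell$-part of $L$, then $F|\gamma$ has coefficients in the same ring. In particular, such $\gamma$ preserve congruences modulo powers of $\ell$.

As in \cite[Section 2]{R2}, a quadratic twist removes the shadow of the generating function. We also need to remove the poles.

\begin{lemma}\label{lem:cusp}
Let $c\in\T s$, and let $Q\nmid6\ell$ be prime. Then
\[
 G:=\sum_{\leg{-N}{Q}=-1}c(N)q^N
\]
is congruent modulo $\ell^k$ to a cusp form of level $576Q^4$ and character $\chi_{12}$, with coefficients in $\Z_{(\ell)}$. Its weight is $\lambda+1/2$, where $\lambda\ge3$ is odd and $\lambda\equiv1\pmod{\varphi(\ell^k)}$.
\end{lemma}
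\begin{proof}
Let $\mathcal P:=\eta(24\tau)^{-1}$ and $\mathcal S:=\sum s(N)q^N$. By \cite{Bringmann} (see also \cite[Section 2]{R1}), the series $\mathcal S+\frac1{12}\Theta\mathcal P$ has a harmonic completion of weight $3/2$. Its nonholomorphic part $\mathcal S^-$ is a sum of multiples of $\Gamma(-\frac12,4\pi m^2y)q^{-m^2}$. The function $\Theta\mathcal P+\mathcal P/(8\pi y)$ transforms in the same way as this completion. Hence
\[
 \widehat{\mathcal S}:=\mathcal S+\mathcal S^--\frac{\mathcal P}{96\pi y}
\]
has weight $3/2$, level $576$ and character $\chi_{12}$, and $\widehat{\mathcal S}(\tau/24)$ transforms with a multiplier under all of $\SL_2(\Z)$. It follows that the span $\mathcal V$ of the functions $\widehat{\mathcal S}(a\tau+b)$, with $a,b\in\Q$ and $a>0$, is stable under the weight $3/2$ action of $\SL_2(\Z)$.

In weight $3/2$ we have $T_p=\chi_{12}(p)T(p^2)$. Apply to $\widehat{\mathcal S}$ the Hecke operator defining $c$, and then keep the indices with $\leg{-N}{Q}=-1$. This removes $\mathcal S^-$. We obtain a function
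\[
 \widehat G=G-\frac{3}{\pi y}Y\in\mathcal V
\]
of level $576Q^4$, where $Y$ is a Laurent series over $\Q$ with bounded denominators. Applying $\partial/\partial\bar\tau$ shows that $Y$ is weakly holomorphic of weight $-1/2$. Since $E_2-3/(\pi y)$ is modular, $X:=G-E_2Y$ is weakly holomorphic of weight $3/2$.

For $\gamma\in\SL_2(\Z)$, we have $\widehat G|\gamma\in\mathcal V$. In an element of $\mathcal V$, the coefficient of each $q^x$ with $x\le0$ tends to zero as $y\to\infty$. Therefore $X|\gamma+E_2\cdot Y|\gamma$ has only positive exponents.

Choose $J$ larger than the pole orders of all $X|\gamma$ and $Y|\gamma$, and let $j\geq k$ be large. By Serre \cite[Section 2.1]{Se}, $E_2$ is an $\ell$-adic modular form of weight $2$. So for arbitrarily large even $m\equiv0\pmod{\varphi(\ell^j)}$, there are forms $E'\equiv1$ and $E''\equiv E_2\pmod{\ell^j}$ of level one and weights $m$ and $m+2$. Subtracting $\ell^j\Z_{(\ell)}$-multiples of an integral echelon basis, we arrange that $E'=1+O(q^J)$ and $E''=E_2+O(q^J)$. Then $E'X+E''Y$ vanishes at every cusp, and it is congruent to $G$ modulo $\ell^k$.
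\end{proof}

The next lemma follows the method of Radu \cite{Radu}, as in \cite[Lemma 2.1]{R2}.

\begin{lemma}\label{lem:prop}
Let $c\in\T s$. If $c(N)\equiv0\pmod{\ell^k}$ for all $N\equiv N_0\pmod{24A}$, then the same holds for all $N\equiv u^2N_0\pmod{24A}$ with $(u,6A)=1$.
\end{lemma}
\begin{proof}
Given such an $N\in\cN$, choose $Q\nmid6\ell$ with $\leg{-N}{Q}=-1$. Let $g$ be the form of Lemma~\ref{lem:cusp}, and let $g_x$ be its part with indices $\equiv x\pmod{24A}$. Put $L:=576Q^4(24A)^2$. Then $g_x\theta$ has integral weight on $\Gamma_1(L)$. If $\gamma\in\Gamma_0(L)$ has upper-left entry $\equiv u\pmod{24A}$, then $(g_x\theta)|\gamma=\pm g_{u^2x}\theta$. Now apply the $q$-expansion principle with $x=N_0$.
\end{proof}

\section{Two consequences of a missing class}\label{sec:missing}

In this section $\ell$ is odd, $g$ is admissible of level $M$, and $p\nmid M$ is prime. For $d\ge1$ and an even Dirichlet character $\psi$ modulo $m$, not necessarily primitive, put
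\[
 \theta_{d,\psi}:=\sum_{r\in\Z}\psi(r)q^{dr^2}.
\]
Then $g\theta_{d,\psi}$ is a cusp form of weight $\kappa$, level $4dm^2M$ and character $\xi\psi$, where $\xi:=\nu\chi_{4d}\chi_{-4}^\kappa$. A version of \eqref{eq:UV} below appears in \cite{ABR}; see also \cite{Br}.

\begin{lemma}\label{lem:UV}
Let $\varepsilon=\pm1$, and suppose that $a(n)\equiv0\pmod\ell$ whenever $\leg np=\varepsilon$. Then
\begin{equation}\label{eq:UV}
 g|U_p\equiv-\varepsilon\nu(p)\leg{-1}{p}^\lambda p^\lambda\,g|V_p\pmod\ell.
\end{equation}
Moreover, $(g\theta_{d,\psi})|T(p)\equiv0\pmod\ell$ whenever $\leg{-d}{p}=\varepsilon$ and $p\nmid m$.
\end{lemma}
\begin{proof}
Let $\leg{-d}p=\varepsilon$. If $p\mid n+dr^2$ and $p\nmid r$, then $a(n)\equiv0$. Hence
\begin{equation}\label{eq:Tp}
 (g\theta_{d,\psi})|T(p)\equiv\psi(p)\,F\cdot\theta_{d,\psi}(p\tau),\qquad F:=g|U_p+\xi(p)p^\lambda g|V_p.
\end{equation}
Both claims follow once we show that $F\equiv0$.

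Suppose not. Let $\theta_1$ and $\theta_2$ be the series $\theta_{d,\psi}$ for the trivial characters modulo $1$ and $2$. Put $h_i:=(g\theta_i)|T(p)$ and $f_i:=\theta_1\theta_i$. These forms have integral weight and level $L:=16dM$, and \eqref{eq:Tp} gives
\[
 h_1(\tau)f_2(p\tau)\equiv h_2(\tau)f_1(p\tau)\not\equiv0.
\]
The orders of the reductions at infinity therefore satisfy $\operatorname{ord}h_2-\operatorname{ord}h_1=pd$. Now apply $\left(\begin{smallmatrix}1&0\\L&1\end{smallmatrix}\right)$. This matrix preserves the congruence, fixes $h_i$, and sends $f_i(p\tau)$ to $\pm p^{-1}f_i((\tau+j)/p)$, where $jL\equiv1\pmod p$. Thus the same difference of orders equals $d/p$, a contradiction.
\end{proof}

The classes with $\delta=1$ reduce to those with $\delta=0$. The level-lowering step in the proof is modeled on a lemma of Mazur \cite[II.5.9]{Mazur}.

\begin{lemma}\label{lem:ramified}
Suppose that $a(n)\equiv0\pmod\ell$ on a class at $p$ with $\delta=1$. Then $g\equiv g_+-g_-\pmod\ell$, where $g_\pm$ is admissible of level $M$ and its coefficients with $\leg np=\mp1$ vanish modulo $\ell$.
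\end{lemma}
\begin{proof}
The form $f:=(g|U_p)\,\theta(p\tau)=\sum b(n)q^n$ has weight $\kappa$, level $Mp$, and a character modulo $M$. For some sign $\varepsilon$, we have $b(n)\equiv0$ whenever $\leg np=\varepsilon$. Inertia at $p$ acts unipotently in the Galois representation of every eigenform in this space. Approximating an inertia element by Frobenius elements, we find infinitely many primes $u$ with $\leg up=-1$ and $f|T(u)\equiv2f\pmod\ell$. Then $2b(n)\equiv b(un)$ for $u\nmid n$, so $b(n)\equiv0$ for all $n$ prime to $p$. Thus $g|U_p$ is a series in $q^p$ modulo $\ell$. With $g_1:=g|U_{p^2}$, this says that
\[
 g_1\theta\equiv f(\tau/p)\pmod\ell.
\]
The left side is invariant under $\Gamma_1(M)\cap\Gamma_0(p)$, and the right side under $\Gamma_1(M)\cap\Gamma^0(p)$. These groups generate $\Gamma_1(M)$. By the $q$-expansion principle, $(g_1\theta)|\gamma\equiv g_1\theta$ for all $\gamma\in\Gamma_1(M)$.

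Over $\Z_{(\ell)}$, the finite map $X_0(4p)\to X_0(4)$ is \'etale away from the cusps, and tamely ramified at the cusps. Its trace map on structure sheaves is therefore surjective. So for large $m$ divisible by $\ell-1$, there is an $\ell$-integral form $E$ of weight $m$ on $\Gamma_0(4p)$ whose trace to $\Gamma_0(4)$ is $E_m\equiv1$. Let $g_2$ be the trace of $g_1E$ from level $Mp$ to level $M$. Taking coset representatives in $\Gamma_1(M)$ shows that $g_2\equiv g_1E_m\equiv g_1$. The coefficients of $g_2$ lie in $\Z_{(\ell)}[\zeta_{Mp}]$, and its space has a rational basis. After applying a linear retraction onto $\Z_{(\ell)}$ to the coefficients, we may assume that $g_2$ is admissible.

Let $e=\pm p^{\lambda-1}$ be the middle constant in \eqref{eq:hecke}. The forms $g_\pm$ defined by
\[
 2e\,g_\pm:=E_m\cdot\bigl(g|T(p^2)\pm eg\bigr)-g_2\equiv e\left(g\otimes\leg\cdot p\pm g\right)+p^{2\lambda-1}g|V_{p^2}
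\]
have the required properties.
\end{proof}

\section{The obstruction from Galois deformations}\label{sec:obstruction}

This section proves Theorem~\ref{thm:nonvanishing} for one prime and $k=1$.

\begin{proposition}\label{prop:one}
Let $g$ be admissible of level $M$, and let $C$ be a class at a prime $p\nmid M$. If $a(n)\equiv0\pmod\ell$ on $C$, then $a(n)\equiv0\pmod\ell$ for all $M$-generic $n$.
\end{proposition}

\subsection{The prime \texorpdfstring{$2$}{2}}\label{sec:two}
Let $\ell=2$. Then $g\equiv g\theta$, which has integral weight. For primes $u\nmid M$, the operators $T(u^e)$ modulo $2$ depend only on $e$ and on the Frobenius class of $u$ in a fixed number field unramified outside $M$. So $a(n)$ is unchanged modulo $2$ if we replace the prime factors $u\nmid M$ of $n$ by distinct primes with the same Frobenius classes. Since the field is unramified at $p$, the new primes can have any nonzero residues modulo $p$. If $n$ is $M$-generic, we can move it into $C$ in this way. This proves the proposition for $\ell=2$.

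\subsection{A representation with large image}
For the rest of the section, $\ell$ is odd. By Lemma~\ref{lem:ramified}, we may assume that $C=\{n:\leg np=\varepsilon\}$. Suppose for contradiction that $\ell\nmid a(n_0)$, where $v_{p_0}(n_0)$ is odd for a prime $p_0\nmid M$. Fix $d\geq1$ prime to $p_0$ with $\leg{-d}p=\varepsilon$, and put $L_0:=4dM$.

Let $\mathcal G$ be the $\F_\ell$-space of reductions of admissible forms that have the weight, level and character of $g$, and vanish modulo $\ell$ on $C$. It is finite-dimensional, and stable under $T(z^2)$ for primes $z\nmid Mp$. Fix a finite field $\F_0$ containing the eigenvalues of all endomorphisms of $\mathcal G$.

We force a large image by adding ramification, in the spirit of Khare and Wintenberger \cite{KW}. Let $K_1,\dots,K_m$ be the quadratic fields unramified outside $L_0$. The field $\Q(\sqrt{-dn_0})$ is not among them, because it ramifies at $p_0$. Fix a prime
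\[
 t>2m+5,\qquad t\nmid pn_0L_0\,\varphi(L_0)\,(|\F_0|^2-1).
\]
The fields $K_i$, $\Q(\sqrt{-dn_0})$ and $\Q(\zeta_t,p^{1/t})$ are linearly disjoint. So there are distinct primes $b_i\nmid pn_0L_0$ such that $b_i$ is inert in $K_i$ and split in $\Q(\sqrt{-dn_0})$, $b_i\equiv1\pmod t$, and $p$ is not a $t$th power modulo $b_i$. Choose characters $\psi_i$ modulo $b_i$ of order $t$, with $\psi_1(p)=\zeta_t^m$ and $\psi_i(p)=\zeta_t$ for $i>1$. Then
\begin{equation}\label{eq:signs}
 \prod_i\psi_i(p)^{\pm1}\ne1\qquad\text{for every choice of signs}.
\end{equation}

Put $b:=\prod b_i$. Choose an odd $r_0>0$ such that $b$ divides $n_1:=n_0+dr_0^2$, and take $2^a>2n_1$. Let $\psi_0$ run over the even characters modulo $2^a$, and put $\psi:=\psi_0\psi_1\cdots\psi_m$. The average of the coefficient of $q^{n_1}$ in $\overline\psi(r_0)g\theta_{d,\psi}$ is $2a(n_0)$. We may therefore fix $\psi$ so that this coefficient is an $\ell$-adic unit.

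Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$, with uniformizer $\varpi$ and residue field $\F$. The character $\xi\psi$ is defined modulo $L:=4^aL_0b$, so $U_b$ lowers the level of $g\theta_{d,\psi}$ from $Lb$ to $L$. Thus
\[
 h_0:=(g\theta_{d,\psi})|U_b\in S_\kappa(L,\xi\psi;\cO)
\]
is nonzero modulo $\varpi$, and $h_0|T(p)\equiv0$ by Lemma~\ref{lem:UV}. The Hecke module generated by its reduction contains an eigenvector for all $T(u)$ with $u\nmid L$. Let $\rb:G_\Q\to\operatorname{GL}_2(\F)$ be the associated semisimple representation. It is odd and unramified outside $L$, and $\tr\rb(\Frob_p)=0$. On the decomposition group at $b_i$, its constituents are two characters, whose restrictions to inertia are $\psi_i$ and $1$.

\begin{lemma}\label{lem:image}
The projective image of $\rb$ is conjugate to $\operatorname{PSL}_2(\F')$ or $\operatorname{PGL}_2(\F')$, for a finite field $\F'$ with $t\mid|\F'|^2-1$.
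\end{lemma}
\begin{proof}
Suppose that $\rb$ is a sum of two characters over $\overline\F$. Their ratio is $\prod\psi_i^{\pm1}$ times a character unramified outside $L_0$, whose order is prime to $t$. The ratio takes the value $-1$ at $p$, contrary to \eqref{eq:signs}.

Suppose that $\rb$ is induced from a quadratic field. Inertia at each $b_i$ has image of odd order, so this field is some $K_i$. Since $b_i$ is inert in $K_i$, every lift of Frobenius at $b_i$ has trace zero. But two such lifts have eigenvalues $(x,x')$ and $(\zeta_tx,x')$, which is impossible.

The projective image has an element of prime order $t>5$, and $t\neq\ell$. Dickson's classification now gives the claim.
\end{proof}

\subsection{Taylor--Wiles primes}
Let $\Sigma$ be the set of primes dividing $Lp$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$ and $\infty$. Write $\ad$ for the trace-zero adjoint of $\rb$, and put $r:=\dim H^1(G_\Sigma,\ad(1))$.

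\begin{lemma}\label{lem:TW}
For each $n\ge1$, there is a product $Z$ of $r$ distinct primes $z\notin\Sigma$ with the following properties. Each $z$ is $1$ modulo $L\ell^n$. The eigenvalues of $\rb(\Frob_z)$ are $\alpha_z^{\pm1}$, where $\alpha_z^2$ has order $t$. The map $H^1(G_\Sigma,\ad(1))\to\bigoplus_{z\mid Z}H^1(\Q_z,\ad(1))$ is injective.
\end{lemma}
\begin{proof}
We follow \cite[Theorem 2.49]{DDT}. Let $E$ be generated by $\zeta_{L\ell^n}$ over the field cut out by the projective representation. The commutator subgroup of $\Gal(E/\Q)$ is $\operatorname{PSL}_2(\F')$. It acts irreducibly on $\ad$, and it has no first cohomology there because $|\F'|>5$ \cite[Lemma 2.48]{DDT}. Hence $H^1(\Gal(E/\Q),\ad(1))=0$. A cocycle $\beta$ with nonzero class therefore restricts to a nonzero homomorphism on $G_E$, whose image spans $\ad$.

Let $\sigma\in G_\Q$ map to an element of order $t$ in the commutator subgroup. Then $(\sigma-1)\ad$ is a proper subspace. After multiplying $\sigma$ by an element of $G_E$, we have $\beta(\sigma)\notin(\sigma-1)\ad$. Chebotarev's theorem gives infinitely many $z$ with the first two properties at which $\beta$ is locally nonzero. Repeating this at most $r$ times gives injectivity, and we add further primes if necessary.
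\end{proof}

Fix $n$ and $Z$. Let $\Psi:(\Z/Z\Z)^\times\to\Delta:=(\Z/\ell^n\Z)^r$ be a product of surjections, one for each $z$. We regard $\Psi$ as an even character with values in $\cO[\Delta]$, and write $I$ for the augmentation ideal. Consider the $\cO[\Delta]$-algebra generated by the $T(u)$, $u\nmid LZ$, acting on
\[
 \bigoplus_{\chi\in\widehat\Delta}S_\kappa(LZ,\xi\psi\chi).
\]
Let $\m$ be its maximal ideal attached to $\rb$, let $e_\m$ be the corresponding idempotent, and let $\mathbf T$ be the localization at $\m$. The ring $\mathbf T$ is reduced, finite and flat over $\cO$.

An eigenform that belongs to $\m$ and has $\chi=1$ is old at every $z$. Indeed, otherwise it would be special at $z$, and we would have $\alpha_z^2=z^{\pm1}=1$ in $\overline\F$. The same applies to all eigenforms on $\Gamma:=\Gamma_1(L)\cap\Gamma_0(Z)$ with residual representation $\rb$.

\begin{lemma}\label{lem:nil}
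There is a power $D$ of $\ell$, independent of $n$, such that $x^{D\ell^n}\in\varpi\mathbf T$ for all $x\in\m\mathbf T$.
\end{lemma}
\begin{proof}
For a finitely generated $\cO[\Delta]$-module $X$, put $H^i(X):=H^i(\Gamma,\operatorname{Sym}^{\kappa-2}\cO^2\otimes X)_\m$, where $\Gamma$ acts on $X$ through $\Psi$. The group $\Gamma$ is free, so $H^1$ is right exact. For primes $u\equiv1\pmod{LZ}$, the operator $T(u)$ acts on $H^0(\F)$ by $1+u=2$. By Lemma~\ref{lem:image}, some such $u$ has $\tr\rb(\Frob_u)\ne2$. Hence $H^0(\F)=0$. The local criterion for flatness shows that $H:=H^1(\cO[\Delta])$ is free over $\cO[\Delta]$. Its rank is that of $H^1(\cO)$ over $\cO$. As only forms old at $Z$ contribute, this is at most $2^{r+1}\dim S_\kappa(\Gamma_1(L))$. Let $D$ be a power of $\ell$ exceeding this bound.

By the Eichler--Shimura isomorphism, $\mathbf T$ is a quotient of the Hecke algebra of $H$. The Cayley--Hamilton theorem gives $x^D\in(\varpi,I)\mathbf T$. Raising to the power $\ell^n$ kills $I\mathbf T$ modulo $\varpi$.
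\end{proof}

\subsection{A large quotient of the Hecke algebra}

\begin{lemma}\label{lem:faithful}
The map $\F[\Delta]\to\overline{\mathbf T}:=\mathbf T/(\varpi,T(p))$ is injective.
\end{lemma}
\begin{proof}
For $Y\mid Z$, let $1_Y$ be the trivial character modulo $Y$. Define
\[
 \Phi_Y:\mathcal G\to S_\kappa(LZ,\xi\psi;\cO)/\varpi,\qquad \Phi_Y(f):=(f\theta_{d,\psi1_Y})|U_{bY}.
\]
Since $\Phi_1(g)=h_0$, we have $e_\m\Phi_1\ne0$. We first show that $e_\m\Phi_Z\ne0$.

Let $z\mid Z/Y$. Abbreviate $U:=U_z$, $V:=V_z$ and $\vartheta:=\theta_{d,\psi1_Y}$. Then $\vartheta|U=\vartheta|V$ and $\theta_{d,\psi1_{Yz}}=\vartheta-\vartheta|V^2$. For $x:=(f\theta_{d,\psi1_{Yz}})|U$, we get
\[
 x|U=(f\vartheta)|U^2-(f|U^2)\vartheta.
\]
Because $z\equiv1\pmod L$, we have, in characteristic $\ell$,
\[
 f|U^2=f|T(z^2)-f\otimes\leg\cdot z-f|V^2,\qquad
 \left(\left(f\otimes\leg\cdot z\right)\vartheta\right)\Big|U=x,\qquad
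 ((f|V^2)\vartheta)|U=(f\vartheta)|V.
\]
The middle identity holds because $\leg{-d}{z}=1$. Substituting, and applying $U$ twice more, gives
\[
 x|(U^3-U)=(f\vartheta)|(U^4+1)-\bigl((f|T(z^2))\vartheta\bigr)|U^2.
\]
Let $U_z$ act on the target of the maps $\Phi_Y$, and let $T(z^2)$ act on their source. These operators commute with each other and with $e_\m$. Induction over the primes dividing $Z$ yields
\begin{equation}\label{eq:euler}
 \prod_{z\mid Z}(U_z^3-U_z)\,e_\m\Phi_Z=\prod_{z\mid Z}\bigl(U_z^4-T(z^2)U_z^2+1\bigr)\,e_\m\Phi_1.
\end{equation}
The forms in the image of $e_\m$ are old at $z$, so the eigenvalues of $U_z$ there are $\alpha_z^{\pm1}$. The eigenvalues of a factor on the right of \eqref{eq:euler} thus have the form $\alpha_z^{\pm2}(\alpha_z^2+\alpha_z^{-2}-\mu)$ with $\mu\in\F_0$. They are nonzero, since $t\nmid|\F_0|^2-1$. Hence $e_\m\Phi_Z(f)\ne0$ for some $f\in\mathcal G$.

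Lift $f$ to an admissible form, and put
\[
 h:=(f\theta_{d,\psi\Psi})|U_{bZ}\in\cO[\Delta][[q]].
\]
Its specialization at each $\chi\in\widehat\Delta$ lies in $S_\kappa(LZ,\xi\psi\chi)$, so the Hecke algebra acts on $h$. The computation \eqref{eq:Tp} is valid for the character $\psi\Psi$, and gives $h|T(p)\equiv0\pmod\varpi$. Thus $\overline{\mathbf T}$ acts on the module generated by $e_\m h$ in $\F[\Delta][[q]]$. Modulo $I$, this series is $e_\m\Phi_Z(f)\neq0$. One of its coefficients is therefore a unit of $\F[\Delta]$, and so $\F[\Delta]$ acts faithfully.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Proposition~\ref{prop:one} for odd $\ell$]
By \cite{C2}, $\rb$ lifts to a representation over $\mathbf T$ in which $\Frob_u$ has trace $T(u)$. Twist it by $\Psi^{-1/2}$, which makes sense because $|\Delta|$ is odd. The resulting representation $\rho$ has determinant $\xi\psi$ times the $\lambda$th power of the cyclotomic character, independently of $n$. Let $\mathcal R_Z$ be the universal ring for deformations of $\rb$ with this determinant that are unramified outside $LpZ$. Let $\mathcal B$ be its image in $\overline{\mathbf T}$.

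The traces of $\rho$ on inertia at $z$ include $\delta_z+\delta_z^{-1}$, where $\delta_z$ generates the factor of $\Delta$ at $z$. Since $\delta_z+\delta_z^{-1}-2$ is a unit times $(\delta_z-1)^2$, Lemma~\ref{lem:faithful} gives
\begin{equation}\label{eq:lower}
 \dim_\F\mathcal B\ge(\ell^n/2)^r.
\end{equation}

For an upper bound, add framings at the primes of $\Sigma$. This replaces $\mathcal R_Z$ by $\mathcal R_Z[[Y_1,\dots,Y_j]]$, where $j:=4|\Sigma|-1$. By \cite[Section 3.2]{K1}, this ring is topologically generated over the completed tensor product of the local framed deformation rings by
\[
 \dim\operatorname{Sel}+\sum_{v\in\Sigma}\bigl(h^0(\Q_v,\ad)+1\bigr)-1
\]
elements. Here $\operatorname{Sel}$ consists of the classes in $H^1(\Q,\ad)$ that are trivial at $\Sigma$ and unramified outside $LpZ$. Its dual Selmer group vanishes by Lemma~\ref{lem:TW}. In the Greenberg--Wiles formula, each $z$ contributes $1$ and the real place contributes $-1$, so
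\[
 \dim\operatorname{Sel}=r-1-\sum_{v\in\Sigma}h^0(\Q_v,\ad).
\]
The number of generators is therefore $r+|\Sigma|-2$.

For each $v\in\Sigma$, the map from the local framed ring with fixed determinant to $\mathcal B[[Y_1,\dots,Y_j]]$ factors through an $\F$-algebra $\overline{\mathcal R}_v$ independent of $n$, as follows.
\begin{itemize}
\item Let $v=\ell$. The specializations of $\rho$ are potentially semistable with Hodge--Tate weights $0$ and $\lambda$. Their conductors at $\ell$ are bounded, so their inertial types lie in a fixed finite set. Since $\mathbf T$ is reduced and flat, the map factors through the union of the corresponding potentially semistable deformation rings. With fixed determinant, these are flat of relative dimension $4$ \cite[Theorems 2.7.6 and 3.3.4]{K2}. Hence $\dim\overline{\mathcal R}_\ell\le4$.
\item Let $v\ne\ell,p$. The map factors through the maximal reduced flat quotient, which has relative dimension $3$ \cite[Section 3]{Gee}. Hence $\dim\overline{\mathcal R}_v\le3$.
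\item Let $v=p$. Over $\overline{\mathbf T}$, the representation is unramified and Frobenius has trace zero. Matrices with trace zero and a given nonzero determinant form a smooth surface. Hence $\dim\overline{\mathcal R}_p=2$.
\end{itemize}
Thus $\mathcal B[[Y_1,\dots,Y_j]]$ is a quotient of a complete Noetherian local $\F$-algebra $\mathcal R_\infty$, independent of $n$, with
\[
 \dim\mathcal R_\infty\le3|\Sigma|+(r+|\Sigma|-2)=r+j-1.
\]

Put $\mathcal B':=\mathcal B[[Y_1,\dots,Y_j]]/(Y_1^{\ell^n},\dots,Y_j^{\ell^n})$. By Lemma~\ref{lem:nil}, each element of its maximal ideal has $D\ell^n$th power zero. That ideal has a bounded number of generators, so its index of nilpotence is $O(\ell^n)$. The Hilbert--Samuel function of $\mathcal R_\infty$ now gives $\dim_\F\mathcal B'=O(\ell^{n(r+j-1)})$. But \eqref{eq:lower} gives $\dim_\F\mathcal B'\ge2^{-r}\ell^{n(r+j)}$. For large $n$, this is a contradiction.
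\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\subsection{Several local conditions}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
For a finite set $\mathcal D$ of positive integers, let $\mathcal D\square$ be the union of the sets $D\square$ with $D\in\mathcal D$. We first prove the following claim. If $g$ vanishes modulo $\ell^k$ on $C\setminus\mathcal D\square$, where $C$ is a class at $p\nmid M$, then it vanishes modulo $\ell^k$ at each $M$-generic $n_0\notin\mathcal D\square$.

For each $D$ that lies in $\mathcal D$ or divides $M$, the number $Dn_0$ is not a square, provided that we take the elements of $\mathcal D$ to be squarefree, as we always shall. Choose a prime $u\nmid Mp$ with $\leg{Dn_0}u=-1$, and sieve $g$ to the indices with $\leg nu=\leg{n_0}u$. The resulting form has a level $M'$ prime to $p$, retains $a(n_0)$, and vanishes modulo $\ell^k$ on $C$. All of its indices are $M'$-generic. If it were nonzero modulo $\ell^k$, dividing it by the largest possible power of $\ell$ would contradict Proposition~\ref{prop:one}. This proves the claim.

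Let $p_1,\dots,p_m$ be the given primes, and let $\mathcal D$ be the set of squarefree divisors of $Mp_1\cdots p_m$. Let $g_i$ be the sieve of $g$ to $C_{p_1}\cap\dots\cap C_{p_i}$. Then $g_m\equiv0$. By the claim and downward induction, each $g_i$ vanishes modulo $\ell^k$ outside $\mathcal D\square$, including $g_0=g$. Finally, choose a prime $p\nmid Mp_1\cdots p_m$ modulo which every $D\in\mathcal D$ is a square. Then $g$ vanishes on the nonresidues modulo $p$, and we apply the claim with the empty set in place of $\mathcal D$.
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $g$ be admissible of level $M$, and let $P$ be prime to $M$. If $a(n)\equiv0\pmod{\ell^k}$ whenever $(n,P)=1$, then $g\equiv0\pmod{\ell^k}$.
\end{lemma}
\begin{proof}
By sieving and induction, we may assume that $P=p$ is prime and $k=1$. For odd $\ell$, \eqref{eq:UV} holds with both signs, so $g|V_p\equiv0$. For $\ell=2$, the argument of Section~\ref{sec:two} moves any index to one that is prime to $p$.
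\end{proof}

\subsection{The classification}
We return to the notation of the introduction.

\begin{lemma}\label{lem:remove}
Let $c\in\T s$, and let $C_p$ be classes at finitely many primes $p\nmid6R$. If $c$ vanishes modulo $\ell^k$ on $\Omega_0\cap\bigcap C_p$, then it vanishes modulo $\ell^k$ on $\Omega_0\setminus R\square$. If also $R\in C_p$ for all these $p$, then it vanishes modulo $\ell^k$ on $\Omega_0$.
\end{lemma}
\begin{proof}
Given $N\in\Omega_0$, choose a prime $Q\nmid6R$, different from the given primes, with $\leg{-N}Q=-1$. Sieve the form of Lemma~\ref{lem:cusp} by the conditions defining $\Omega_0$. We obtain an admissible form $g$, whose level $M$ is composed of primes dividing $6RQ$.

Let $N'\in\Omega_0$ be prime to $Q$ and not $M$-generic. Its squarefree part divides $R$. In fact it equals $R$. For odd $\ell$, this is because $N'\equiv23\pmod{24}$ is not a square. For $\ell=2$, it is because $v_p(N')$ is odd for all $p\mid R$. By Theorem~\ref{thm:nonvanishing}, $g$ is therefore supported on $R\square$ modulo $\ell^k$, which proves the first assertion. If $R\in C_p$ for all $p$, then every element of $R\square$ prime to these $p$ lies in $\bigcap C_p$. Lemma~\ref{lem:coprime} then gives $g\equiv0$.
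\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the equivalence with any $c\in\T s$ in place of $s$. Let $m$ be the product of $p^{e_p}$ over the rigid primes $p\nmid R$. If $N\in\cN$ and $N\equiv N_0\pmod{24A}$, then $N/m^2\in\Omega$, and \eqref{eq:W} gives $c(N)=\chi_{12}(m)(Wc)(N/m^2)$. This proves sufficiency.

Conversely, suppose that $c$ vanishes modulo $\ell^k$ on the progression. All elements of $\cN$ lie in the square class of $N_0$ in $\Z_2^\times$ and in $\Z_3^\times$. Let $\mathcal U$ be the set of nonrigid primes $p\mid A$ with $p\nmid6R$. By Lemma~\ref{lem:prop}, $c(N)\equiv0$ for each $N\in\Omega_0$ such that
\[
 N\in N_0\Z_p^{\times2}\quad\text{for rigid }p\nmid R,\qquad v_p(N)\ge v_p(A)\quad\text{for }p\in\mathcal U.
\]
For rigid $p\nmid R$, put $C_p:=p^{-2e_p}N_0\Z_p^{\times2}$. For $p\in\mathcal U$, put $C_p:=R\Z_p^{\times2}$ and $\varepsilon_p:=\leg{-R}p$. If the progression meets $R\square$, then $R$ lies in every $C_p$. By \eqref{eq:W} and Lemma~\ref{lem:remove}, the functions
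\[
 W\prod_{p\in\mathcal U}W_{p,f_p,\varepsilon_p}\,c\qquad(f_p\ge v_p(A))
\]
all vanish modulo $\ell^k$ on $\Omega$. The operators $X\in\Z[T_p:p\nmid6R]$ for which $Xc$ vanishes modulo $\ell^k$ on $\Omega$ form an ideal containing $\ell^k$. By the defining recurrence, $W_{p,f,\varepsilon}$ and $W_{p,f+1,\varepsilon}$ generate an ideal containing $p^f$. Since $\ell\notin\mathcal U$, it follows that $Wc$ vanishes on $\Omega$.

It remains to prove the last assertion. We may assume that $\ell\equiv23\pmod{24}$. Let $c'$ be the restriction of $Ws$ to $\Omega_0$, reduced modulo $\ell$. Suppose that $c'$ is nonzero and supported on $\ell\square$. Choose $Q\nmid 6\ell$ with $\leg{-\ell}Q=-1$. By Lemma~\ref{lem:cusp}, $c'$ comes from an admissible form with $\lambda\equiv1\pmod{\ell-1}$. For $p\nmid6\ell Q$, we apply \eqref{eq:UV} with $\varepsilon=-\leg\ell p$. This gives $\chi_{12}(p)c'(p^2N)=\leg p\ell p\,c'(N)$, and hence
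\[
 T_pc'=\leg p\ell(1+p)c'.
\]

On the other hand, Garvan \cite[Section 4]{G2} showed that $\sum_n s(\ell n)q^n$ is congruent modulo $\ell$ to $\eta(24\tau)F(24\tau)$, where $F$ has level one and weight $(\ell+1)/2$. On this cusp form, $\chi_{12}(p)T(p^2)$ agrees with $T_p$ modulo $\ell$. By the Shimura correspondence \cite{Sh}, the eigenvalues $\chi_{12}(p)\leg p\ell(1+p)$ thus occur modulo $\ell$ in weight $\ell+1$ and level prime to $\ell$. The associated representation is $\chi_{12}\otimes(\omega^{(\ell-1)/2}\oplus\omega^{(\ell+1)/2})$, where $\omega$ is the cyclotomic character modulo $\ell$. Both summands are ramified at $\ell$. But in this weight and level, the restriction to a decomposition group at $\ell$ is irreducible or has an unramified quotient \cite[Theorems 2.5 and 2.6]{Ed}. This contradiction shows that $c'=0$.
\end{proof}

\subsection{The governing field and congruences with several terms}

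\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $\Lambda$ be the quotient of $\Z[T_p:p\nmid6\ell]$ by the annihilator of $s$ modulo $\ell^k$. Choose $Q\nmid6\ell$ with $\leg{-\ell}Q=-1$, and let $g$ be the form given by Lemma~\ref{lem:cusp} for $c=s$. By Lemma~\ref{lem:remove} with $A=1$, a function in $\T s$ vanishes modulo $\ell^k$ as soon as it does so for $\leg{-N}Q=-1$. Hence $\chi_{12}(p)T(p^2)\mapsto T_p$, for $p\nmid6\ell Q$, defines a homomorphism from the Hecke algebra of the space of $g$ to $\Lambda$. Its image is finite.

This Hecke algebra is reduced. By the Shimura correspondence, its systems of eigenvalues are traces of $\ell$-adic representations unramified outside $6\ell Q$. So there is a locally constant class function $\mathsf t:G_\Q\to\Lambda$, unramified outside $6\ell Q$, with $\mathsf t(1)=2$ and $\mathsf t(\Frob_p)=T_p$ for $p\nmid6\ell Q$. By Chebotarev's theorem, a second choice of $Q$ gives the same function. Thus $\mathsf t$ is unramified at $Q$ as well, and $\mathsf t(\Frob_Q)=T_Q$. All assertions follow.
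\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Enlarge $K$ by adjoining $\zeta_{24\ell^k}$. If $p$ splits completely in $K$ and $p\nmid N$, then Theorem~\ref{thm:field} and \eqref{eq:W} give
\begin{equation}\label{eq:split}
 s(p^{2e}N)\equiv\left(1+e-e\leg{-N}p\right)s(N)\pmod{\ell^k}.
\end{equation}
Fix $n_0\ge0$, and put $N_i:=L_i(n_0)$. Let $\mathcal I$ be the set of $i$ for which $L_i/L_1$ is constant. Let $K'$ be generated over $K$ by $\zeta_{24A_1}$ and the $\sqrt{-N_i}$ with $i\in\mathcal I$. Let $H$ be the Sylow $2$-subgroup of the abelian group $\Gal(K'/K)$, put $e:=|H|$, and let $\phi_i$ be the character by which $H$ acts on $\sqrt{-N_i}$.

For $j\notin\mathcal I$, write $L_j=\alpha_j(L_1/N_1-x_j)$ with $\alpha_j,x_j\in\Q^\times$. Choose distinct large primes $p_j$ that split completely in $K$ and modulo which $x_j$ is a $2e$th power. Put $f:=(\ell^k-1)/2$. By Hensel's lemma, there is a unit $y_j$ modulo $p_j^{2f+1}$ such that $-\alpha_j(y_j^{2e}-x_j)$ is $p_j^{2f}$ times a quadratic nonresidue.

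Given $\gamma\in H$, choose a large prime $p$ with Frobenius conjugate to $\gamma$ in $K'$, and with $p\equiv y_j\pmod{p_j^{2f+1}}$ for all $j\notin\mathcal I$. These conditions are compatible, since the $p_j$ are unramified in $K'$. We have $p^{2e}\equiv1\pmod{24A_1}$, so $L_1(n)=p^{2e}N_1$ for some integer $n\ge0$. For this $n$, the terms with $j\notin\mathcal I$ vanish by \eqref{eq:split} at $p_j$. Applying \eqref{eq:split} at $p$ to the other terms gives
\[
 \sum_{i\in\mathcal I}\mu_is(N_i)\bigl(1+e-e\phi_i(\gamma)\bigr)\equiv0\pmod{\ell^k}.
\]
The case $\gamma=1$ shows that $\sum_{i\in\mathcal I}\mu_is(N_i)\equiv0$. Since $e$ is a unit, $\sum_{i\in\mathcal I}\mu_is(N_i)\phi_i(\gamma)\equiv0$ for all $\gamma\in H$. By orthogonality, the sum of $\mu_is(N_i)$ over the $i\in\mathcal I$ with $\phi_i=\phi_1$ vanishes.

Finally, $\phi_i=\phi_1$ means that $\sqrt{N_iN_1}\in K$. The squarefree part of $N_iN_1$ is $1$ modulo $24$, while $K$ is unramified outside $6\ell$ and contains $\zeta_\ell$. So this happens exactly when the squarefree part is $1$ or $\ell$.
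\end{proof}

\end{document}
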